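\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}

\title{Rigidity of Hankel-total positivity for the row-generating polynomials of $m$-Jacobi--Rogers triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Production matrices supply many sufficient conditions for the row-generating polynomials of a triangle to be coefficientwise Hankel-totally positive. We prove a converse. Consider an $m$-Jacobi--Rogers triangle whose weights are, from some height on, polynomials in the height. If its row-generating polynomials form a moment sequence for arbitrarily large values of the variable, then the weight of an $\ell$-fall has degree at most $\ell+1$. Under the natural boundary condition on the weights, the triangle is therefore an exponential Riordan array.

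For polynomial weights with this boundary condition we obtain: (1) an explicit list of all Catalan--Stieltjes matrices with unit rises whose row-generating polynomials are coefficientwise Hankel-totally positive, which answers a question of Zhu in this class; (2) a necessary and sufficient condition for every $m$ when the zeroth column is trivial. In both cases coefficientwise positivity is equivalent to pointwise positivity. We also disprove Zhu's conjecture on the Jacobi--Stirling triangle, and show that Stirling triangles with Bernstein weights have coefficientwise nonnegative Hankel determinants.
\bigskip\\
{\sl \textbf{MSC}:}\quad 05A20; 15B48; 44A60; 60E10
\bigskip\\
{\sl \textbf{Keywords}:}\quad Hankel-total positivity; Stieltjes moment sequences; Production matrices; Exponential Riordan arrays; Cumulants; Jacobi--Stirling numbers
\end{abstract}

\section{Introduction}

P\'etr\'eolle, Sokal and Zhu \cite{PSZ} proved that the zeroth column of an $m$-Jacobi--Rogers triangle is coefficientwise Hankel-totally positive whenever its production matrix is totally positive. The row-generating polynomials are harder. Zhu \cite{Z22} found a sufficient condition for them, binomial-total positivity, and applied it to many triangles whose weights are polynomials in the height. He asked which conditions give a Catalan--Stieltjes matrix this property \cite[Question 5.1]{Z22}, and he recorded the conjecture that the generalized Jacobi--Stirling triangle has it. Recently he settled the problem for the exponential Riordan arrays $(1,f)$ \cite{Z26}.

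The triangles with unit rises treated by these two criteria are all exponential Riordan arrays. Our purpose is to show that this is not a limitation of the methods. For polynomial weights and every bandwidth, positivity forces the Riordan structure (Theorem \ref{thm:main} and Corollary \ref{cor:riordan}). This turns known sufficient conditions into classifications.

Subsections \ref{sub:tp} and \ref{sub:tri} contain the definitions. Section \ref{sec:op} gives a necessary condition valid for arbitrary weights, and Section \ref{sec:rigid} proves the rigidity theorem. We apply it to Catalan--Stieltjes matrices in Section \ref{sec:cs} and to larger bandwidths in Section \ref{sec:era}. Rises have weight $1$ throughout. The cases in which we do not reach a complete criterion are stated as Questions \ref{q:1}, \ref{q:2} and \ref{q:3}.

\subsection{Total positivity}\label{sub:tp}

A matrix over $\mathbb R[q]$ is \emph{coefficientwise totally positive} if all its minors have nonnegative coefficients. A sequence $(a_n)_{n\ge0}$ is \emph{coefficientwise Hankel-totally positive} if $[a_{i+j}]_{i,j\ge0}$ is such a matrix.

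A real sequence is a \emph{Hamburger} (resp.\ \emph{Stieltjes}) \emph{moment sequence} if $a_n=\int z^n\,d\mu(z)$ for a positive measure on $\mathbb R$ (resp.\ $[0,\infty)$). The first property holds exactly when $[a_{i+j}]$ is positive semidefinite. The second holds exactly when $[a_{i+j}]$ and $[a_{i+j+1}]$ both are, or equivalently when $[a_{i+j}]$ is totally positive \cite{Pin,Wid}.

For a real triangle $[J_{n,k}]$ with row-generating polynomials $J_n(q)=\sum_kJ_{n,k}q^k$, we consider three properties.
\begin{itemize}
\item[(P1)] $(J_n(q))_{n\ge0}$ is coefficientwise Hankel-totally positive in $q$.
\item[(P2)] $(J_n(q))_{n\ge0}$ is a Stieltjes moment sequence for every $q\ge0$.
\item[(P3)] The convolution $z_n=\sum_kJ_{n,k}x_ky_{n-k}$ of two Stieltjes moment sequences is always a Stieltjes moment sequence.
\end{itemize}
Clearly (P1) implies (P2). Wang and Zhu \cite{WZ} proved that (P2) implies (P3), and the choice $x_k=q^k$, $y_k=1$ gives the converse.

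\subsection{The $m$-Jacobi--Rogers triangle}\label{sub:tri}

Fix an integer $m\ge0$ and real weights $\beta^{(\ell)}_k$ for $0\le\ell\le m$ and $k\ge\ell$. Consider paths in $\mathbb N$ that start at $0$. A rise $k\to k+1$ has weight $1$, and an $\ell$-fall $k\to k-\ell$ has weight $\beta_k^{(\ell)}$. Let $J_{n,k}$ be the total weight of the paths of length $n$ ending at $k$. Then $\mathbf J=[J_{n,k}]$ is the \emph{$m$-Jacobi--Rogers triangle} \cite{PSZ}.

\begin{definition}
The weights are \emph{eventually polynomial} if there are real polynomials $b_0,\dots,b_m$ with $\beta_k^{(\ell)}=b_\ell(k)$ for all large $k$. They are \emph{regular} if this equality holds for all $k\ge\ell$ and $b_\ell(k)=0$ for $0\le k<\ell$.
\end{definition}

Regularity says that the formula for the weights itself forbids a path to fall below the axis. The triangle $\mathbf J$ is the \emph{exponential Riordan array} $(g,f)$ if $\sum_nJ_n(q)t^n/n!=g(t)e^{qf(t)}$.

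\section{A necessary condition from production matrices}\label{sec:op}

We view the production matrix of $\mathbf J$ as the linear operator on $\mathbb R[q]$ given by
\[
\D q^k=q^{k+1}+\sum_{\ell=0}^{\min(m,k)}\beta_k^{(\ell)}q^{k-\ell},
\]
so that $J_n(q)=\D^n1$. We write $\gamma_k=\beta_k^{(0)}$ and $d_k=\gamma_{k+1}-\gamma_k$.

\begin{prop}\label{prop:first}
If $(J_n(q))_{n\ge0}$ is a Hamburger (resp.\ Stieltjes) moment sequence for an unbounded set of $q>0$, then $(d_k)_{k\ge0}$ is a Hamburger (resp.\ Stieltjes) moment sequence. If in addition the weights are eventually polynomial, then $\deg b_0\le1$.
\end{prop}

\begin{proof}
We have $q^{-n}J_n(q)=1+\Gamma_n/q+O(q^{-2})$, where $\Gamma_n=\gamma_0+\dots+\gamma_{n-1}$. The second difference of $(\Gamma_n)$ is $(d_n)$. Apply the functional $w^n\mapsto q^{-n}J_n(q)$ to $w^h(w-1)^2(\sum_ir_iw^i)^2$, multiply by $q$, and let $q\to\infty$. This gives $\sum_{i,j}r_ir_jd_{i+j+h}\ge0$ for $h=0$ (resp.\ $h=0,1$).

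A moment sequence of polynomial growth comes from a measure on $[-1,1]$, so it is bounded. This proves the last assertion.
\end{proof}

\section{The rigidity theorem}\label{sec:rigid}

\begin{thm}\label{thm:main}
Let $\mathbf J$ be an $m$-Jacobi--Rogers triangle with eventually polynomial weights. If $(J_n(q))_{n\ge0}$ is a Hamburger moment sequence for an unbounded set of $q>0$, then
\[
\deg b_\ell\le\ell+1\qquad(0\le\ell\le m).
\]
In particular, these bounds follow from each of (P1), (P2) and (P3).
\end{thm}

A moment generating function satisfies the ridge inequality $|F(t)|\le F(\Re t)$. This is the basis of Marcinkiewicz's theorem \cite{Mar,Luk} and of its quantitative versions, such as \cite{MS}, and we use the same idea. In the cases to be excluded, however, $\sum J_n(q)t^n/n!$ may diverge, and Hankel matrices of bounded size need not reveal the failure for large $q$ (Remark \ref{rem:size}). We therefore work with truncations whose order is a power of $q$.

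\subsection{Three lemmas}

\begin{lem}\label{lem:ridge}
Let $\Phi(x)=\sum a_nx^n/n!$ be entire with real coefficients, and suppose that $|\Phi(x)|\le\Lambda$ for $|x|\le r$. If $[a_{i+j}]_{0\le i,j\le p}$ is positive semidefinite, then
\[
|\Phi(x)|\le\Phi(\Re x)+8\Lambda2^{-p}\qquad(|x|\le r/2).
\]
\end{lem}

\begin{proof}
Put $\Phi_p(y,y')=\sum_{i,j\le p}a_{i+j}y^iy'^j/(i!\,j!)$. Cauchy's estimates for $\Phi(y+y')$ on the bidisc of radius $r/2$ show that, for $|y|,|y'|\le r/4$,
\[
|\Phi(y+y')-\Phi_p(y,y')|\le\Lambda\sum_{\max(i,j)>p}2^{-i-j}\le4\Lambda2^{-p}.
\]
Positive semidefiniteness gives $|\Phi_p(y,y)|\le\Phi_p(y,\bar y)$. Take $y=x/2$.
\end{proof}

Let $D_\ell=\deg b_\ell$, with $D_\ell=0$ if $b_\ell=0$. For the next two lemmas we assume that $D_0\le1$ and that $D_\ell\ge\ell+2$ for some $\ell$. Put
\[
\nu=\min_{D_\ell>0}\frac{\ell+1}{D_\ell}\in(0,1),\qquad N=q^\nu .
\]
Then
\begin{equation}\label{eq:scale}
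q^{-\ell}N^{D_\ell}\le q\qquad(q\ge1,\ 0\le\ell\le m).
\end{equation}
Let $\ell_0$ be the smallest index attaining the minimum, let $c$ be the leading coefficient of $b_{\ell_0}$, and put $L=D_{\ell_0}+1$. Since $\ell_0\ge1$, we have $L\ge4$.

We first let the paths ignore the axis. With $\theta=q\,\partial/\partial q$ and a parameter $h$, define operators on Laurent polynomials by
\[
\E_h=q+\sum_{\ell=0}^mq^{-\ell}\,b_\ell(\theta+h).
\]
For integers $h$ we have $\E_0^nq^h=q^h\E_h^n1$. Define $K_n\in\mathbb R[q,q^{-1},h]$ by the formal identity
\[
K(t,q,h)=\sum_{n\ge1}K_n(q,h)t^n=\log\sum_{n\ge0}(\E_h^n1)\frac{t^n}{n!}.
\]
Since $\partial_te^K=\E_he^K$, we have
\begin{equation}\label{eq:HJ}
\partial_tK=q+\sum_{\ell=0}^mq^{-\ell}\,b_\ell\bigl(\theta+h+(\theta K)\bigr)1,
\end{equation}
where $(\theta K)$ acts by multiplication.

\begin{lem}\label{lem:bound}
There is a constant $C$ such that, for $q\ge1$, $1\le n\le N$ and $|h|\le N$,
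\[
|K_n(q,0)|\le N\Bigl(\frac{Cq}{N}\Bigr)^n,\qquad
|K_n(q,h)-K_n(q,0)|\le|h|\Bigl(\frac{Cq}{N}\Bigr)^n .
\]
\end{lem}

\begin{proof}
Replace $q^{-1}$ by an independent variable $u$, and $\theta$ by $q\partial_q-u\partial_u$. Then $K_n$ becomes a polynomial in $q,u,h$, and setting $u=1/q$ recovers it.

Let $b_\ell^+$ be obtained from $b_\ell$ by taking the absolute values of the coefficients. Put
\[
\E^+=q+\sum_\ell u^\ell\, b^+_\ell(q\partial_q+u\partial_u+h),
\]
and define $K_n^+$ from $\E^+$ as above. Equation \eqref{eq:HJ} determines $K_n$ from $K_1,\dots,K_{n-1}$, and its analogue does the same for $K_n^+$. By induction, each coefficient of $K_n^+$ is at least the absolute value of the corresponding coefficient of $K_n$.

The monomials of $(\E^+)^n1$ have degree at most $(m+1)n$ in $q,u$. Now evaluate at $u=1/q$ and $h=N$. By \eqref{eq:scale}, each of the first $\lfloor N\rfloor$ applications of $\E^+$ multiplies the value by at most
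\[
q+\sum_\ell q^{-\ell}b_\ell^+((m+2)N)\le C_0q,
\]
where $C_0$ is a constant. Hence $(\E^+)^n1\le(C_0q)^n$ for $n\le N$.

Let $j=\lfloor N/n\rfloor$, so that $N/2\le nj\le N$. All terms in the expansion of $\exp\sum_n K_n^+t^n$ are nonnegative. Its coefficient of $t^{nj}$ therefore gives
\[
\frac{(K_n^+)^j}{j!}\le\frac{(C_0q)^{nj}}{(nj)!}\le\Bigl(\frac{2eC_0q}{N}\Bigr)^{nj}.
\]
Since $(j!)^{1/j}\le N$, we get $K_n^+\le N(Cq/N)^n$ with $C=2eC_0$. This implies the first bound. The second follows because $|h|^i\le(|h|/N)N^i$ for $i\ge1$.
\end{proof}

\begin{lem}\label{lem:limit}
The limits $s_n=\lim_{q\to\infty}N^{-1}K_n(q,0)(N/q)^n$ exist, $|s_n|\le C^n$, and
\[
S(x):=\sum_{n\ge1}s_nx^n=x+\frac cL\,x^L+O(x^{L+1}).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:bound}, the Laurent polynomial $K_n(q,0)$ has degree at most $\nu+(1-\nu)n$. So $s_n$ is its coefficient of $q^{\nu+(1-\nu)n}$, and $|s_n|\le C^n$.

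Give $q$ weight $1$ and $t$ weight $\nu-1$. All terms of $K(t,q,0)$ have weight at most $\nu$, and the part of weight $\nu$ is $\bar K=q^\nu S(tq^{1-\nu})$. The operator $\theta$ preserves weights.

Put $h=0$ in \eqref{eq:HJ}, and let $c_\ell$ be the leading coefficient of $b_\ell$. The $\ell$th summand is $c_\ell q^{-\ell}(\theta K)^{D_\ell}$ plus terms with fewer factors of the form $\theta^iK$. Its terms have weight at most $\nu D_\ell-\ell\le1$. Thus the part of weight $1$ of \eqref{eq:HJ} is
\[
\partial_t\bar K=q+\sum_{\ell:\ \nu D_\ell=\ell+1}c_\ell\,q^{-\ell}(\theta\bar K)^{D_\ell}.
\]
The smallest exponent $D_\ell$ in this sum is $L-1$, and it occurs only for $\ell=\ell_0$. Since $\bar K=O(t)$, we get $\theta\bar K=qt+O(t^2)$, and then
\[
\bar K=qt+\frac cL\,q^{L-1-\ell_0}t^L+O(t^{L+1}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that some $D_\ell\ge\ell+2$. By Proposition \ref{prop:first} we have $D_0\le1$, so Lemmas \ref{lem:bound} and \ref{lem:limit} apply. Let $q\to\infty$ through the given set. All constants below are independent of $q$.

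\medskip
\emph{Step 1: the effect of the axis.}
Choose $k_0\ge m$ such that $\beta_k^{(\ell)}=b_\ell(k)$ for $k\ge k_0$. For $k\ge0$ write
\[
(\E_0-\D)q^k=\sum_{h=k-m}^kv_{kh}q^h .
\]
The constants $v_{kh}$ vanish for $k\ge k_0$. The identity $\E_0^n-\D^n=\sum_{a<n}\E_0^{n-1-a}(\E_0-\D)\D^a$ gives, for formal power series in $t$,
\begin{equation}\label{eq:duhamel}
\sum_nJ_n(q)\frac{t^n}{n!}=e^{K(t,q,0)}-\sum_{k,h}v_{kh}q^h\int_0^t\Bigl(\sum_aJ_{a,k}\frac{\tau^a}{a!}\Bigr)e^{K(t-\tau,q,h)}\,d\tau .
\end{equation}

By \eqref{eq:scale}, there is $C_1\ge1$ such that $y+\sum_\ell|\beta_k^{(\ell)}|y^{-\ell}\le C_1y$ whenever $y\ge1$ and $0\le k\le y^\nu$. Induction on $a$ gives
\begin{equation}\label{eq:rows}
\sum_k|J_{a,k}|\,y^k\le(C_1y)^a\qquad(a\le y^\nu).
\end{equation}

\medskip
\emph{Step 2: truncation.}
Choose $\omega$ with $|\omega|=1$ and $\alpha:=\Re\omega>0$ such that
\begin{equation}\label{eq:omega}
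\Re(c\,\omega^L)>c\,\alpha^L .
\end{equation}
For $c<0$ take $\omega=e^{i\pi/L}$. For $c>0$ take $\arg\omega$ slightly smaller than $2\pi/L$, which is at most $\pi/2$.

Put $\varepsilon=\alpha/(4C_1)$ and $M=\lfloor(\varepsilon q)^\nu\rfloor\le N$. Define
\[
\widehat K_h(x)=\sum_{n=1}^MK_n(q,h)\Bigl(\frac{Nx}q\Bigr)^n,\qquad
G_{kh}(x)=Nq^{h-1}\sum_{a=0}^M\frac{J_{a,k}}{a!}\Bigl(\frac{Nx}q\Bigr)^a,
\]
\[
\Phi(x)=e^{\widehat K_0(x)}-\sum_{k,h}v_{kh}\int_0^xG_{kh}(\xi)\,e^{\widehat K_h(x-\xi)}\,d\xi .
\]
The function $\Phi$ is entire and has real coefficients. Substituting $t=Nx/q$ in \eqref{eq:duhamel} shows that
\begin{equation}\label{eq:match}
\Phi^{(n)}(0)=(N/q)^nJ_n(q)\qquad(0\le n\le M).
\end{equation}
Apply \eqref{eq:rows} with $y=\varepsilon q$. For $h\le k<k_0$ and $a\le M$ it gives $|J_{a,k}|q^h\le\varepsilon^{-k_0}(\alpha q/4)^a$. Therefore
\begin{equation}\label{eq:G}
|G_{kh}(x)|\le\varepsilon^{-k_0}\,\frac Nq\,e^{\alpha N|x|/4}.
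\end{equation}

\medskip
\emph{Step 3: estimates for $\Phi$.}
By Lemmas \ref{lem:bound} and \ref{lem:limit} and dominated convergence, $\widehat K_0/N\to S$ uniformly on $|x|\le1/(2C)$. On this disc we also have $|\widehat K_h-\widehat K_0|\le|h|$ for the finitely many relevant $h$, once $q$ is large.

Since $S'(0)=1$, we can fix $r$ with $0<r<1/(2C)$ and $r\le\varepsilon^\nu/100$ such that, for large $q$,
\begin{equation}\label{eq:deriv}
|\widehat K_0'(x)-N|\le\alpha N/4\qquad(|x|\le r).
\end{equation}
Then $|\widehat K_0(x)|\le5Nr/4$ on this disc. Together with \eqref{eq:G}, this gives for large $q$
\begin{equation}\label{eq:upper}
|\Phi(x)|\le e^{2Nr}\qquad(|x|\le r).
\end{equation}

Now suppose that $|x|\le r$ and $\Re x\ge\alpha|x|$. For $\xi$ on the segment $[0,x]$, inequality \eqref{eq:deriv} gives
\[
\Re\bigl(\widehat K_0(x-\xi)-\widehat K_0(x)\bigr)\le-\tfrac34\alpha N|\xi| .
\]
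Combining this with \eqref{eq:G}, we obtain
\begin{equation}\label{eq:asym}
\bigl|\Phi(x)e^{-\widehat K_0(x)}-1\bigr|=O\Bigl(\frac Nq\int_0^\infty e^{-\alpha Ns/2}\,ds\Bigr)=O(1/q).
\end{equation}
The choice $\xi=x$ also shows that $\Re\widehat K_0(x)\ge0$.

\medskip
\emph{Step 4: the contradiction.}
By \eqref{eq:match} and the hypothesis, Lemma \ref{lem:ridge} applies to $\Phi$ with $p=\lfloor M/2\rfloor$. For large $q$ we have $p\ge\varepsilon^\nu N/3$. By \eqref{eq:upper} and the choice of $r$, the error term $8e^{2Nr}2^{-p}$ tends to $0$. Hence, for fixed $0<\rho\le r/2$,
\[
|\Phi(\rho\omega)|\le\Phi(\rho\alpha)+o(1).
\]
Estimate \eqref{eq:asym} applies at both points, and $e^{\widehat K_0(\rho\alpha)}\ge1$. Taking logarithms and dividing by $N$, we get $\Re S(\rho\omega)\le S(\rho\alpha)$. But Lemma \ref{lem:limit} gives
\[
\Re S(\rho\omega)-S(\rho\alpha)=\frac{\rho^L}{L}\bigl(\Re(c\,\omega^L)-c\,\alpha^L\bigr)+O(\rho^{L+1}),
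\]
which is positive for small $\rho$ by \eqref{eq:omega}. This contradiction proves the theorem.\qed

\begin{rem}\label{rem:size}
Take $\gamma_k=k$, $\beta_k^{(1)}=0$ and $\beta^{(2)}_k=k(k-1)(k-2)(k-3)$, so that $\nu=3/4$. The weights are regular, and the cumulants of $(J_n(q))$ are $n!\,K_n(q,0)$. The variance is $q$. For $n\ge3$, the $n$th cumulant has degree at most $\lfloor(n+3)/4\rfloor<n/2$. The standardized moments therefore tend to the Gaussian moments, and each fixed leading Hankel matrix is positive definite for large $q$. Nevertheless, by Theorem \ref{thm:main}, the whole sequence is not a moment sequence for any large $q$.
\end{rem}

\subsection{Regular weights}

\begin{cor}\label{cor:riordan}
Suppose that the weights are regular and that (P2) holds.
\begin{itemize}
\item[\rm(i)] There are polynomials $A(s)=1+\sum_{\ell=0}^m a_{\ell+1}s^{\ell+1}$ and $Z(s)=\sum_{\ell=0}^m z_\ell s^\ell$ such that
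\begin{equation}\label{eq:weights}
\beta_k^{(\ell)}=k(k-1)\cdots(k-\ell+1)\bigl(z_\ell+(k-\ell)a_{\ell+1}\bigr).
\end{equation}
The triangle $\mathbf J$ is the exponential Riordan array $(g,f)$ determined by $f'=A(f)$, $g'=Z(f)g$, $f(0)=0$ and $g(0)=1$.
\item[\rm(ii)] Let $I$ be the component of $\{s\in\mathbb R:A(s)>0\}$ containing $0$. Then $A$ and $Z$ are nonnegative and nondecreasing on $I$. Either $A=1$, or $I=(-\xi,\infty)$ for some $\xi>0$.
\end{itemize}
\end{cor}

\begin{proof}
(i) The polynomial $b_\ell$ vanishes at $0,\dots,\ell-1$, and it has degree at most $\ell+1$ by Theorem \ref{thm:main}. This is \eqref{eq:weights}. It says that $\D=qA(\partial_q)+Z(\partial_q)$, so $F=ge^{qf}$ solves $\partial_tF=\D F$ with $F|_{t=0}=1$. (This is the usual form of the production matrix of an exponential Riordan array \cite{DFR}.)

(ii) The function $f$ is an increasing bijection from its maximal real interval of existence $T$ onto $I$, and $F$ is analytic on $T$. For $q\ge0$ and $t$ near $0$ we have $F(t)=\int_0^\infty e^{tz}\,d\mu_q(z)$ with $\mu_q$ positive. The abscissa of convergence of such a transform is a singular point \cite[Chapter II, \S5]{Wid}, so the formula holds on all of $T$. Hence $(\log F)'=qA(f)+Z(f)$ is nonnegative and nondecreasing on $T$. Taking $q=0$ and $q\to\infty$ gives the first assertion.

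As $A$ is nondecreasing on $I$, this interval has no finite right endpoint. A nonconstant polynomial cannot be positive and nondecreasing on $(-\infty,0]$. This gives the second assertion.
\end{proof}

\section{Row-generating polynomials of Catalan--Stieltjes matrices}\label{sec:cs}

For $m=1$ write $\beta_k=\beta_k^{(1)}$. Then $\mathbf J$ is the Catalan--Stieltjes matrix defined by
\[
J_{n,k}=J_{n-1,k-1}+\gamma_kJ_{n-1,k}+\beta_{k+1}J_{n-1,k+1},\qquad J_{0,k}=\delta_{0k}.
\]

\subsection{Polynomial weights}

\begin{thm}\label{thm:cs}
Let $\gamma_k$ and $\beta_k$ be real polynomials in $k$, of any degree, with $\beta_0=0$. Then (P1), (P2) and (P3) are equivalent. They hold if and only if
\begin{equation}\label{eq:list}
\gamma_k=\sigma+\lambda+(x+y)k,\qquad\beta_k=yk\bigl(\lambda+(k-1)x\bigr)
\end{equation}
for some $\sigma,\lambda,x,y\ge0$.
\end{thm}

\begin{proof}
Assume (P2) and apply Corollary \ref{cor:riordan}. Here $\deg A\le2$ and $\deg Z\le1$. If $A=1$, then $Z\ge0$ on $\mathbb R$. So $Z$ is a nonnegative constant, and \eqref{eq:list} holds with $x=y=0$.

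Otherwise put $y=1/\xi$. The largest real zero of $A$ is $-1/y$, so $A=(1+xs)(1+ys)$ with $0\le x\le y$. As $Z$ is nonnegative and nondecreasing on $I$, we have $Z=\sigma+\lambda(1+ys)$ with $\sigma,\lambda\ge0$. Now \eqref{eq:weights} becomes \eqref{eq:list}.

Conversely, \cite[Theorem 5.2]{Z22}, specialized to unit rises, states that the weights \eqref{eq:list} with $\sigma=0$ satisfy (P1). Adding $\sigma$ to every $\gamma_k$ replaces the Hankel matrix $H$ by $BHB^{\mathsf T}$, where $B=[\binom nk\sigma^{n-k}]$ is totally positive. So (P1) holds by the Cauchy--Binet formula.
\end{proof}

Thus, up to a binomial transform, the family found in \cite{Z22} is the whole answer in this class. When $\beta_0\ne0$, Theorem \ref{thm:main} still forces $\deg\gamma\le1$ and $\deg\beta\le2$, but we do not have a full list.

\begin{ques}\label{q:1}
Which weights with $\deg\gamma\le1$, $\deg\beta\le2$ and $\beta_0\ne0$ satisfy (P1)?
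\end{ques}

\subsection{The generalized Jacobi--Stirling triangle}

In the rest of this section all $\beta_k$ vanish. Put $p_i(z)=\prod_{l<i}(z-\gamma_l)$. Then $z^n=\sum_kJ_{n,k}p_k(z)$, so the functional $\cL(z^n)=J_n(q)$ satisfies $\cL(p_k)=q^k$. The leading Hankel determinants are those of the matrix $[\cL(p_ip_j)]$.

Multiply $p_i$ successively by $z-\gamma_0,\dots,z-\gamma_{j-1}$, using $(z-\gamma_l)p_h=p_{h+1}+(\gamma_h-\gamma_l)p_h$. This gives
\begin{equation}\label{eq:lin}
\cL(p_ip_j)=q^{i+j}\sum_{s\ge0}c^{(s)}_{ij}q^{-s},\qquad
c^{(s)}_{ij}=\sum_{0\le l_1<\dots<l_s<j}\ \prod_{a=1}^s\bigl(\gamma_{l_a+i-a+1}-\gamma_{l_a}\bigr),
\end{equation}
where $c^{(s)}_{ij}=0$ for $s>i$. In particular,
\begin{equation}\label{eq:three}
\det[J_{i+j}(q)]_{0\le i,j\le2}=d_0d_1(d_0+d_1)\,q^3+(d_0d_2-d_1^2)\,q^4 .
\end{equation}

The generalized Jacobi--Stirling triangle has $\gamma_k=xk^2+yk$. The conjecture recorded in \cite[Section 5.2]{Z22} is that its row-generating polynomials are coefficientwise Hankel-totally positive in $x,y,q$. For the Jacobi--Stirling numbers, Lin and Zeng \cite{LZ} proved positivity of order $2$.

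\begin{prop}
The conjecture is false. For real $x\ne0$ and $y$, property (P2) fails, and it still fails after changing finitely many weights or adding falls with arbitrary polynomial weights.
\end{prop}

\begin{proof}
The determinant \eqref{eq:three} equals $2(x+y)(2x+y)(3x+y)q^3-4x^2q^4$. The remaining assertions follow from Proposition \ref{prop:first}.
\end{proof}

Multiplying the $k$th column by $k!$ restores (P1) for $x,y\ge0$ \cite[Section 5.2]{Z22}. So the assumption of unit rises cannot be dropped from Theorem \ref{thm:main}.

\subsection{Stirling triangles with Bernstein weights}

Without polynomiality there are many more positive examples.

\begin{thm}\label{thm:bern}
Let all $\beta_k=0$, $\gamma_0=0$ and $\limsup|\gamma_k|^{1/k}\le1$. Then (P2) holds if and only if $d_k=\int_{[0,1]}w^k\,d\mu(w)$ for a positive measure $\mu$. In that case all leading principal minors of $[J_{i+j}(q)]$ and of $[J_{i+j+1}(q)]$ have nonnegative coefficients.
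\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{prop:first} and the growth condition.

For the converse, we show that each matrix $C_s=[c^{(s)}_{ij}]$ is positive semidefinite. The kernel that appears is of the type studied by Bo\.zejko and Speicher \cite{BS}. Write $[n]_w=1+w+\dots+w^{n-1}$, so that $\gamma_{l+n}-\gamma_l=\int w^l[n]_w\,d\mu$. For a linear order $\pi$ on $\{1,\dots,s\}$, let
\[
U_i^\pi=\sum w_1^{l_1}\cdots w_s^{l_s},
\]
summed over distinct $l_1,\dots,l_s\in\{0,\dots,i-1\}$ whose relative order is $\pi$. By \eqref{eq:lin}, for $s\le i$,
\[
c^{(s)}_{ij}=\int U_j^{\mathrm{id}}\prod_{a=1}^s[i-a+1]_{w_a}\,d\mu(w_1)\cdots d\mu(w_s).
\]
Choosing $l_1,l_2,\dots$ in turn, and recording the rank of each among the unused values, gives
\[
\prod_{a=1}^s[i-a+1]_{w_a}=\sum_{l_a<i\ \mathrm{distinct}}\ \prod_{a=1}^sw_a^{\,l_a-\#\{b<a:\ l_b<l_a\}} .
\]
Now average the integrand over all permutations of the $w_a$. For $w_a>0$ it becomes
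\begin{equation}\label{eq:kernel}
\frac1{s!}\sum_{\pi,\pi'}U_i^\pi\,U_j^{\pi'}\prod_{a<b}\chi_{ab}(\pi,\pi').
\end{equation}
Here $\chi_{ab}$ is $1/w_a$ if $a$ follows $b$ in both orders, $1/w_b$ if $b$ follows $a$ in both, and $1$ otherwise. For $s>i$, both \eqref{eq:kernel} and $c^{(s)}_{ij}$ vanish.

The matrix $\left(\begin{smallmatrix}1/w_a&1\\1&1/w_b\end{smallmatrix}\right)$ is positive semidefinite for $0<w_a,w_b\le1$, and hence so is the kernel $\chi_{ab}$. By the Schur product theorem, \eqref{eq:kernel} is a positive semidefinite matrix in $(i,j)$. Its entries are polynomials in the $w_a$, so this remains true on $[0,1]^s$. Thus $C_s$ is positive semidefinite.

By \eqref{eq:lin}, the matrix $[J_{i+j}(q)]$ is positive semidefinite for $q\ge0$. Write each leading block of $C_s$ as a sum of matrices $vv^{\mathsf T}$. The Cauchy--Binet formula then shows that the leading minors of $\sum_sq^{-s}C_s$ have nonnegative coefficients, and so do those of $[J_{i+j}(q)]$.

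Finally, $\gamma_0=0$ gives $J_{n+1}(q)=qJ_n^+(q)$, where $\mathbf J^+$ has the weights $(\gamma_{k+1})_{k\ge0}$. Their differences are the moments of $w\,d\mu(w)$, and the argument above uses only differences. So it applies to $[J_{i+j+1}(q)]$ as well.
\end{proof}

\begin{ques}\label{q:2}
Do the triangles with Bernstein weights in Theorem \ref{thm:bern} satisfy (P1)?
\end{ques}

\section{Row-generating polynomials of exponential Riordan arrays}\label{sec:era}

We use the following case of Zhu's cumulant lifting theorem.

\begin{thm}[{\cite[Theorem 1.7]{Z26}}]\label{thm:zhu}
Let $f(t)=\sum_{n\ge1}f_nt^n/n!$ be a real formal power series. For the array $(1,f)$, each of (P1) and (P2) holds if and only if $(f_{n+1})_{n\ge0}$ is a Stieltjes moment sequence. In that case $(g,f)$ satisfies (P1) whenever $g$ is the exponential generating function of a Stieltjes moment sequence.
\end{thm}

The rigidity theorem removes the assumption that the triangle is a Riordan array.

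\begin{thm}\label{thm:allm}
Let $\mathbf J$ be an $m$-Jacobi--Rogers triangle with regular weights and $J_{n,0}=0$ for all $n\ge1$. Then (P1), (P2) and (P3) are equivalent to each other and to the following condition.
\begin{itemize}
\item[\rm(i)] The weights have the form \eqref{eq:weights} with $Z=0$, and the solution of $f'=A(f)$, $f(0)=0$, has $(f_{n+1})_{n\ge0}$ a Stieltjes moment sequence.
\end{itemize}
The next condition is sufficient for every $m$, and it is necessary for $m\le2$.
\begin{itemize}
\item[\rm(ii)] The weights have the form \eqref{eq:weights} with $Z=0$, and either $A=1$ or $A(s)=\sum_{i\ge1}\lambda_i(s+\xi)^i$ with $\xi>0$ and all $\lambda_i\ge0$.
\end{itemize}
\end{thm}

\begin{proof}
Under (P2), Corollary \ref{cor:riordan} gives $\mathbf J=(g,f)$. The zeroth column forces $g=1$, and so $Z=0$. The equivalences now follow from Theorem \ref{thm:zhu}.

We show that (ii) implies (i). The case $A=1$ is trivial. Otherwise, each $f_n$ is a polynomial in $\xi$ and the $\lambda_i$, and limits of Stieltjes moment sequences are Stieltjes moment sequences. So we may assume $\lambda_1>0$.

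Let $\phi(z)=\sum_{k\ge1}\phi_kz^k$, with $\phi_1=1$, be the analytic solution near $0$ of
\[
\lambda_1z\phi'=\sum_{i\ge1}\lambda_i\phi^i .
\]
For $k\ge2$ we have $(k-1)\lambda_1\phi_k=[z^k]\sum_{i\ge2}\lambda_i\phi^i$, so all $\phi_k\ge0$. If the radius of convergence $R$ is finite, then $R$ is a singular point by Pringsheim's theorem. A bounded solution of the equation would continue past $R$, so $\phi$ is unbounded on $[0,R)$. This is also clear if $R=\infty$.

Choose $z_*\in(0,R)$ with $\phi(z_*)=\xi$. Then $f(t)=\phi(z_*e^{\lambda_1t})-\xi$, and
\[
f_{n+1}=\sum_{k\ge1}\phi_kz_*^k(k\lambda_1)^{n+1}
\]
is a Stieltjes moment sequence.

Conversely, assume (i), with $m\le2$ and $A\ne1$. By Corollary \ref{cor:riordan}, $I=(-\xi,\infty)$ and $A'\ge0$ on $I$. As in the proof of that corollary, $f'$ is the moment generating function of a positive measure throughout $T$. Hence
\[
0\le f'f'''-(f'')^2=A(f)^3A''(f),
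\]
so $A''\ge0$ on $I$. In the expansion of $A$ at $-\xi$ we therefore have $\lambda_1,\lambda_2\ge0$. Since $\deg A\le3$ and $A>0$ on $I$, also $\lambda_3\ge0$.
\end{proof}

\begin{rem}
The choice $A=(1+s)^{m+1}$ attains all the bounds of Theorem \ref{thm:main} at once, so they are sharp. The polynomial $A=\frac12(1+s)+\frac12(1+s)^3$ satisfies (ii) and has nonreal zeros. So the P\'olya frequency hypothesis of \cite[Section 6]{Z22} is not necessary for $m\ge2$.
\end{rem}

For $m\ge2$ and $Z\ne0$, Corollary \ref{cor:riordan} gives necessary conditions and Theorem \ref{thm:zhu} gives sufficient ones. We have not closed the gap between them.

\begin{ques}\label{q:3}
For $m\ge2$, which pairs of polynomials $(A,Z)$ with $Z\ne0$ give (P1)?
\end{ques}

\end{document}
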